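\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setlist[itemize]{leftmargin=1.5em,itemsep=3pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{relativeagain}{Theorem~\ref{thm:relative}}
\newenvironment{claimproof}
 {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lrcorner$}}
 {\end{proof}}

\newcommand{\cH}{\mathcal H}
\newcommand{\bG}{\mathbf G}
\newcommand{\branchpi}{\mathsf{branch}\textnormal{-}\pi}
\newcommand{\treepi}{\mathsf{tree}\textnormal{-}\pi}

\title[Induced packing branchwidth and $\chi$-boundedness]
{Induced packing branchwidth\\ and the Gy\'arf\'as--Sumner conjecture}
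\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Induced packing branchwidth, denoted by $\branchpi_H$, relaxes the exclusion of an induced subgraph $H$: copies of $H$ are allowed, provided that few pairwise anticomplete ones cross any one cut of a branch decomposition. Nikabadi and Rzążewski proved that graphs of bounded $\branchpi_H$ are $\chi$-bounded when $H$ is a subdivided claw or a broom.

We show that this relaxation never destroys $\chi$-boundedness. Our results, in which $H$ has at least two vertices and $k\ge0$ is arbitrary, are as follows.
\begin{itemize}
\item The class $\{G\mid\branchpi_H(G)\le k\}$ is $\chi$-bounded if and only if the class of $H$-free graphs is. This covers all subdivided stars and all trees of radius two, and it holds for finite families in place of $H$.
\item For every forest $H$, the chromatic number of a graph $G$ is bounded in terms of $\branchpi_H(G)$, the clique number of $G$, and the largest chromatic number of an $H$-free induced subgraph of $G$.
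\item The Local Gy\'arf\'as--Sumner conjecture of Nikabadi and Rzążewski is equivalent to the Gy\'arf\'as--Sumner conjecture, for each forest separately.
\item If $\mathcal S$ is the family of all subdivisions of any fixed tree $H$, then the class $\{G\mid\branchpi_{\mathcal S}(G)\le k\}$ is $\chi$-bounded.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{Motivation}
Two common reasons for a graph class to be well behaved are that it excludes an induced subgraph and that its members decompose along simple cuts. Nikabadi and Rzążewski~\cite{NR1,NR3} introduced two parameters that combine these reasons. Let $\cH$ be a family of graphs. By a \emph{copy} we mean an induced subgraph isomorphic to a member of $\cH$. The \emph{induced $\cH$-packing treewidth} $\treepi_\cH(G)$ is the least $k$ such that $G$ has a tree decomposition in which no bag meets $k+1$ pairwise anticomplete copies. The \emph{induced $\cH$-packing branchwidth} $\branchpi_\cH(G)$ is the least $k$ such that $G$ has a branch decomposition in which no displayed cut is crossed by $k+1$ pairwise anticomplete copies. We identify a graph $H$ with the family $\{H\}$. For $H=P_2$, these parameters are induced matching treewidth and sim-width~\cite{KKST}.

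A class is \emph{$\chi$-bounded} if the chromatic number $\chi$ of its members is bounded by a function of their clique number $\omega$. Call $\cH$ \emph{$\chi$-bounding} if the class of \emph{$\cH$-free} graphs, that is, graphs with no copy, is $\chi$-bounded. Since there are graphs of arbitrarily large girth and chromatic number~\cite{Erdos}, every finite $\chi$-bounding family contains a forest. Gy\'arf\'as~\cite{Gyarfas} and Sumner~\cite{Sumner} conjectured that every forest is $\chi$-bounding. The conjecture is open; see~\cite{survey} for the known cases and~\cite{BB} for a recent bound that is polylogarithmic in the number of vertices.

Both width parameters vanish on $\cH$-free graphs, so bounded width can imply $\chi$-boundedness only if $\cH$ is $\chi$-bounding. The converse has been established for a few trees. For induced packing treewidth, Abrishami et al.~\cite{ABC} proved it for $P_2$, and Nikabadi and Rzążewski~\cite{NR2} proved it for paths and stars. The latter authors proposed the \emph{Local Gy\'arf\'as--Sumner conjecture}~\cite[Conjecture~1.6]{NR2}: for every forest $F$ and every $k$, the class $\{G\mid\treepi_F(G)\le k\}$ is $\chi$-bounded. For connected $H$ we have $\branchpi_H\le\treepi_H$, so results on branchwidth are stronger. The best one so far is the following.

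\begin{theorem}[Nikabadi and Rzążewski~\cite{NR3}]\label{thm:NR}
If $H$ is a broom or a subdivided claw, then graphs of bounded $\branchpi_H$ are $\chi$-bounded.
\end{theorem}

The case of sim-width answers a question of Oum and, as reported in~\cite{NR3}, was also settled by Briański, Giocanti, Legrand-Duchesne, Micek, Oum, and Walczak. The proof of Theorem~\ref{thm:NR} builds copies of $H$ by separate arguments for several shapes of $H$. It applies to some further subdivided stars, but to our knowledge the conclusion was not known for any tree with two vertices of degree at least three.

\subsection{Our results}
We prove that the obvious necessary condition is always sufficient.

\begin{theorem}\label{thm:main}
Let $\cH$ be a finite family of graphs, each with at least two vertices, and let $k\ge0$. The class $\{G\mid\branchpi_\cH(G)\le k\}$ is $\chi$-bounded if and only if $\cH$ is $\chi$-bounding.
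\end{theorem}

Thus each case of the Gy\'arf\'as--Sumner conjecture transfers to bounded width. The trees in the next statement are $\chi$-bounding by theorems of Scott~\cite{Scott}, Kierstead and Penrice~\cite{KP}, and Kierstead and Zhu~\cite{KZ}, respectively. Its first item already contains Theorem~\ref{thm:NR}.

\begin{corollary}\label{cor:trees}
Let $H$ be a tree with at least two vertices that is
\begin{enumerate}[label=\textup{(\roman*)}]
\item a subdivision of a star, or
\item of radius at most two, or
\item obtained from a tree of radius at most two by subdividing once every edge at its center.
\end{enumerate}
Then $\{G\mid\branchpi_H(G)\le k\}$ is $\chi$-bounded for every $k\ge0$.
\end{corollary}

Theorem~\ref{thm:main} follows from a statement about individual graphs, which holds for all forests, whether or not they are $\chi$-bounding.

\newcommand{\relativestatement}{%
Let $\cH$ be a finite family of graphs, each with at least two vertices, and suppose that $\cH$ contains a forest. For all integers $k\ge0$ and $\omega,c\ge1$, there is an integer $b$ with the following property. If $\branchpi_\cH(G)\le k$, $\omega(G)\le\omega$, and every $\cH$-free induced subgraph of $G$ is $c$-colorable, then $\chi(G)\le b$.}

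\begin{theorem}\label{thm:relative}
\relativestatement
\end{theorem}

We prove Theorems~\ref{thm:main} and~\ref{thm:relative} in Section~\ref{sec:chi}. The proof of Theorem~\ref{thm:relative} uses no earlier $\chi$-boundedness result; in particular, it gives a new proof for sim-width. It is carried out in an ultraproduct, and we obtain no explicit value of $b$.

In Section~\ref{sec:consequences} we derive two further consequences. The first shows that the Local Gy\'arf\'as--Sumner conjecture is no stronger than the original one.

\begin{corollary}\label{cor:local}
Let $F$ be a nonempty forest and let $k\ge0$. The class $\{G\mid\treepi_F(G)\le k\}$ is $\chi$-bounded if and only if $F$ is $\chi$-bounding.
\end{corollary}

The second is unconditional and applies to every tree. Its case $k=0$ is Scott's theorem on induced subdivisions of trees~\cite{Scott}.

\begin{corollary}\label{cor:subdivisions}
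Let $\mathcal S$ be the family of all subdivisions of a tree with at least two vertices. Then $\{G\mid\branchpi_{\mathcal S}(G)\le k\}$ is $\chi$-bounded for every $k\ge0$.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs}
We write $[m]=\{1,\ldots,m\}$. Graphs are simple, and they are finite with the exception of the ultraproduct defined below. We identify vertex sets with the subgraphs they induce, and write $u\sim v$ if $u$ and $v$ are adjacent. Open and closed neighborhoods are denoted by $N(\cdot)$ and $N[\cdot]$. Two sets are \emph{complete} if each vertex of one is adjacent to each vertex of the other. They are \emph{anticomplete}, written $X\perp Y$, if they are disjoint and no edge joins them.

\medskip
\paragraph{Branch decompositions}
Let $G$ have at least two vertices. A \emph{branch decomposition} $(T,\lambda)$ of $G$ consists of a tree $T$ with all degrees in $\{1,3\}$ and a bijection $\lambda$ from $V(G)$ to its leaves. The two components of $T-e$, for $e\in E(T)$, determine a partition $(A,B)$ of $V(G)$, called a \emph{displayed cut}; the order of its \emph{sides} $A,B$ is arbitrary. A set \emph{crosses} the cut if it meets both sides. Graphs with at most one vertex have $\branchpi_\cH=0$.

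We root $T$ at a new node subdividing one of its edges, so that every nonleaf node has two children. A node counts as its own ancestor and descendant. For a node $x$, let $V_x$ be the set of vertices $v$ such that $\lambda(v)$ is a descendant of $x$. Unless $x$ is the root, $V_x$ is a side of a displayed cut. We use three elementary facts.

\begin{lemma}[{see~\cite{NR1} and~\cite[Section~2]{NR3}}]\label{lem:basic}
The following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{it:hereditary} Neither $\branchpi_\cH$ nor $\treepi_\cH$ increases under taking induced subgraphs.
\item\label{it:compare} If $H$ is connected, then $\branchpi_H(G)\le\treepi_H(G)$.
\item\label{it:balanced} Given a branch decomposition and $3m$ distinct vertices, some displayed cut has at least $m$ of them on each side.
\end{enumerate}
\end{lemma}

\paragraph{Ultraproducts}
We recall the little that we need; see~\cite{DGL} for background, and~\cite{CS} for a similar use of large sets in the Erd\H{o}s--Hajnal problem. Fix a nonprincipal ultrafilter on the positive integers. A statement holds for \emph{almost all} $n$ if the set of those $n$ for which it holds is in the ultrafilter.

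Let $(G_n)$ be a sequence of finite graphs, each with a rooted branch decomposition. The vertices of its \emph{ultraproduct} $\bG$ are the sequences $(v_n)$ with $v_n\in V(G_n)$. Two of them are equal, or adjacent, if this is so for almost all $n$. A sequence of sets $X_n\subseteq V(G_n)$ defines an \emph{internal} set $X$, consisting of the vertices $(v_n)$ with $v_n\in X_n$ for almost all $n$. Internal maps and relations, as well as nodes and displayed cuts of $\bG$, are defined from sequences in the same way. Thus a construction performed in each $G_n$ separately yields an internal object.

By Łoś's theorem, a first-order statement about finitely many internal objects holds in $\bG$ if and only if it holds in almost all $G_n$, and sets defined by such statements are internal. The words \emph{finite} and \emph{integer} always have their ordinary meaning. A finite set of vertices of $\bG$ is internal, and it induces the same graph in $\bG$ as in almost all $G_n$. In particular, Lemma~\ref{lem:basic}\ref{it:balanced} holds in $\bG$.

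\medskip
\paragraph{Large and small sets}
For an internal set $X$ and an integer $m$, we write $\chi(X)\ge m$ if $\chi(G_n[X_n])\ge m$ for almost all $n$. An internal set is \emph{large} if $\chi(X)\ge m$ for every integer $m$, and \emph{small} otherwise. Both words include the assertion that the set is internal. A finite union of small sets is small. Hence a large set stays large after finitely many small sets are deleted, and an internal map from a large set to a finite set is constant on a large subset. To \emph{shrink} a large set is to replace it by a large subset.

We also use \emph{overspill}, in the following form. Suppose that each $G_n$ comes with a finite nonempty set of objects, each having an integer score. If for every integer $m$ there is a sequence of objects with score at least $m$ for almost all $n$, then a single sequence has this property for all $m$. Indeed, it suffices to take an object of maximum score in each $G_n$.

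\section{\texorpdfstring{$\chi$}{Chi}-boundedness}\label{sec:chi}

This section contains the proof of Theorem~\ref{thm:relative}. In Section~\ref{subsec:sticky} we introduce sticky pairs and reduce the theorem to two propositions. The first says that a counterexample contains sticky pairs everywhere. It is proved in Section~\ref{subsec:finding}, which is the only place where the colorings of $\cH$-free subgraphs are used. The second says that sticky pairs let us build any tree, and build it many times across one cut. Its proof occupies Sections~\ref{subsec:ramsey}--\ref{subsec:fans}.

\subsection{Sticky pairs and the reduction}\label{subsec:sticky}

Suppose that Theorem~\ref{thm:relative} fails for $\cH,k,\omega,c$, and choose $\omega$ minimum. Clearly $\omega\ge2$. For each $n\ge1$, take a graph $G_n$ that satisfies the hypotheses and has $\chi(G_n)>n$, with a branch decomposition witnessing $\branchpi_\cH(G_n)\le k$. Throughout Section~\ref{sec:chi} we work in the ultraproduct $\bG$ of this sequence. Its vertex set $V$ is large, and it has the following properties.
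\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G:clique} There is no clique of size $\omega+1$.
\item\label{G:nbhd} For every vertex $v$, the set $N[v]$ is small.
\item\label{G:width} No displayed cut is crossed by $k+1$ pairwise anticomplete copies.
\end{enumerate}
Properties~\ref{G:clique} and~\ref{G:width} follow from Łoś's theorem. For~\ref{G:nbhd}, open neighborhoods in $G_n$ have clique number less than $\omega$. By Lemma~\ref{lem:basic}\ref{it:hereditary} and the minimality of $\omega$, their chromatic number is bounded independently of $n$.

For an internal set $C$, an internal map $s\colon C\to V$, and a vertex $t$, let
\[
 \Gamma(C,s,t)=\{z\in C\mid s(z)\sim t\}.
\]
We use the same symbol for a map and its restrictions. The pair $(C,s)$ is \emph{sticky} if $C$ is large and
\[
 \text{every large }D\subseteq C\text{ has a vertex }t\in D\text{ such that }\Gamma(D,s,t)\text{ is large.}
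\]
We do not require that $z\sim s(z)$. One may think of $(C,s)$ as a vertex $s(z)$ that has not been chosen yet: we can repeatedly give it a new neighbor $t$, and a large set of choices for $z$ remains.

The pair lies \emph{in} a set $X$ if $C\cup s(C)\subseteq X$. A large set is \emph{abundant} if each of its large subsets contains a sticky pair. Note that if $(C,s)$ is sticky and $D\subseteq C$ is large, then $(D,s)$ is sticky. Likewise, large subsets of abundant sets are abundant. We use both facts without mention.

\begin{proposition}\label{prop:finding}
Every large set that contains no disconnected copy contains a sticky pair.
\end{proposition}

\begin{proposition}\label{prop:using}
Suppose that $X$ is abundant. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:allforests} every finite forest is an induced subgraph of $\bG[X]$, and
\item\label{it:notree} no member of $\cH$ is a tree.
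\end{enumerate}
\end{proposition}

Let us first see how the main results follow.

\begin{relativeagain}
\relativestatement
\end{relativeagain}

\begin{proof}
Suppose not, and let $\bG$ be as above. We deal with disconnected members of $\cH$ as in~\cite[Section~4]{NR3}. Let $H\in\cH$ be the disjoint union of nonempty graphs $H_1$ and $H_2$, and suppose that $\bG$ has $6k+3$ pairwise anticomplete copies of $H$. By Lemma~\ref{lem:basic}\ref{it:balanced}, each side of some displayed cut meets at least $2k+1$ of them. At most $k$ cross the cut, so each side contains $k+1$ of them. Pair these up, and take $H_1$ from one side and $H_2$ from the other in each pair. The resulting $k+1$ copies contradict~\ref{G:width}.

Hence, for each disconnected $H\in\cH$, there is a finite maximal family of pairwise anticomplete copies of $H$. Delete the closed neighborhoods of all their vertices. By~\ref{G:nbhd}, the remaining set $X$ is large, and it contains no disconnected copy. Proposition~\ref{prop:finding}, applied to the large subsets of $X$, shows that $X$ is abundant. The forest in $\cH$ is therefore connected by Proposition~\ref{prop:using}\ref{it:allforests}, which contradicts Proposition~\ref{prop:using}\ref{it:notree}.
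\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The class contains all $\cH$-free graphs, which gives one implication. Conversely, let $f$ be a nondecreasing function with $\chi\le f(\omega)$ on $\cH$-free graphs. Then $\cH$ contains a forest by~\cite{Erdos}. For each $\omega$, apply Theorem~\ref{thm:relative} with $c=f(\omega)$.
\end{proof}

\subsection{Finding sticky pairs}\label{subsec:finding}

We first find a node $x$ such that the copies entering $V_x$ from outside reach every large part of a large set. The proof is a breadth-first layering of the decomposition tree by the subtrees that copies span. Such subtrees are also used in~\cite{NR3}, where the layers are taken in the graph.

\begin{lemma}\label{lem:reach}
Let $X$ be large. There are a node $x$, a large set $C\subseteq X\cap V_x$, and an internal map assigning to each $z\in C$ a copy $Q(z)\subseteq X$, with the following property. If $y$ is a descendant of $x$ and $C\cap V_y$ is large, then $Q(z)$ meets both $V_y$ and $V\setminus V_x$ for every $z\in C\cap V_y$.
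\end{lemma}

\begin{proof}
All copies in this proof are contained in $X$. We begin in a single graph $G_n$ and omit the index $n$. For a node $x$, let $R(x)$ consist of $x$ and all descendants $y$ of $x$ such that some copy meets both $V_y$ and $V\setminus V_x$. This is a subtree with top node $x$. A \emph{successor} of $x$ is a node outside $R(x)$ whose parent is in $R(x)$.

Mark the root and give it level $0$. Recursively, mark all successors of each marked node of level $i$, and give them level $i+1$. The sets $R(x)$, for marked $x$, partition the nodes of the tree. For marked $x$, let
\[
 U(x)=\{v\in X\mid\lambda(v)\in R(x)\},\qquad
 W(x)=\bigcup_{x'\text{ a successor of }x}U(x').
\]
If $x$ is the root, then $R(x)=\{x\}$ and $U(x)=\varnothing$. So the sets $W(x)$ partition $X$.

Every copy $Q$ lies in $U(x)\cup W(x)$ for some marked $x$. To see this, let $y$ be the lowest node with $Q\subseteq V_y$, and let $x$ be the marked node with $y\in R(x)$. If $v\in Q\setminus U(x)$, then the path from $y$ down to $\lambda(v)$ contains a successor $x'$ of $x$. As $x'$ is strictly below $y$, the copy $Q$ has a vertex outside $V_{x'}$. Thus $\lambda(v)\in R(x')$ and $v\in W(x)$.

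Let $m=\max_x\chi(W(x))$, and properly color each $W(x)$ with colors from $[m]$. Label each $v\in W(x)$ by its color and the parity of the level of $x$. For a marked nonroot node $x$, the set $U(x)$ lies in $W(x^-)$ for a marked node $x^-$ of the preceding level. Hence a copy whose vertices all have the same label lies in a single set $W(\cdot)$, and so it is independent. The same conclusion holds trivially for no other copies; consequently, if every copy has an edge, then every label class is $\cH$-free and
\begin{equation}\label{eq:layers}
 \chi(X)\le2c\cdot\max_x\chi(W(x)).
\end{equation}
We may indeed assume that every member of $\cH$ has an edge. Otherwise, Ramsey's theorem and~\ref{G:clique} give arbitrarily big finite independent sets in $\bG$, and Lemma~\ref{lem:basic}\ref{it:balanced} then contradicts~\ref{G:width}.

We return to $\bG$, where marked nodes and the maps $R,U,W$ are internal. The copies $Q(z)$ below are chosen in each $G_n$, so they depend internally on $z$.

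Suppose first that $U(x)$ is large for some marked $x$, and let $C=U(x)$. Then $x$ is not a leaf. For $z\in C$ we have $\lambda(z)\in R(x)\setminus\{x\}$, so some copy $Q(z)$ contains $z$ and meets $V\setminus V_x$. This choice has the required property.

Suppose now that all sets $U(x)$ are small. Taking a node that attains the maximum in~\eqref{eq:layers} in each $G_n$, we get a marked node $x$ with $W(x)$ large. Obtain $C$ from $W(x)$ by deleting $U(x')$ for the at most two successors $x'$ that are children of $x$. Then $C$ is large. For $z\in C$, let $x'$ be the successor of $x$ with $z\in U(x')$, and let $p(z)$ be the parent of $x'$. Since $p(z)\in R(x)\setminus\{x\}$, some copy $Q(z)$ meets both $V_{p(z)}$ and $V\setminus V_x$.

Let $y$ be a descendant of $x$ with $C\cap V_y$ large. If $y\notin R(x)$, then $y$ is a descendant of a successor $x'$ of $x$, and $C\cap V_y\subseteq U(x')$ is small. So $y\in R(x)$. For $z\in C\cap V_y$, the node $p(z)$ is the lowest ancestor of $\lambda(z)$ in $R(x)$. Hence $V_{p(z)}\subseteq V_y$, and $Q(z)$ meets $V_y$.
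\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finding}]
Let $X_0$ be a large set containing no disconnected copy and no sticky pair. Then, for every large $C\subseteq X_0$ and every internal $s\colon C\to X_0$, we can shrink $C$ so that $\Gamma(C,s,t)$ is small for all $t\in C$. This property survives further shrinking.

For $j=1,\ldots,k+1$, apply Lemma~\ref{lem:reach} to $X_{j-1}$, obtaining $x_j$, $C_j$, and $Q_j$. Since $\cH$ is finite, the vertices of $Q_j(z)$ can be listed, possibly with repetitions, by finitely many internal maps $C_j\to X_{j-1}$. Shrinking once for each map gives a large $X_j\subseteq C_j$ such that
\begin{equation}\label{eq:avoid}
 \{z\in X_j\mid t\text{ has a neighbor in }Q_j(z)\}\text{ is small for every }t\in X_j.
\end{equation}

Every $V_{x_j}$ contains $X_{k+1}$, so the nodes $x_j$ are pairwise comparable. Let $y$ be the lowest of them. Then $X_{k+1}\subseteq C_j\cap V_y$ for each $j$. By Lemma~\ref{lem:reach}, the copy $Q_j(z)$ meets both $V_y$ and $V\setminus V_y$ for all $j\in[k+1]$ and $z\in X_{k+1}$. In particular, $y$ is not the root, so $(V_y,V\setminus V_y)$ is a displayed cut.

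Choose $z_{k+1},z_k,\ldots,z_1\in X_{k+1}$ in this order. When $z_j$ is to be chosen, the set $Z=\bigcup_{l>j}Q_l(z_l)$ is a finite subset of $X_j$. By~\eqref{eq:avoid}, we can choose $z_j$ so that no vertex of $Z$ has a neighbor in $Q_j(z_j)$. This copy is connected and has at least two vertices, so it is also disjoint from $Z$. The copies $Q_j(z_j)$ contradict~\ref{G:width}.
\end{proof}

\subsection{A Ramsey property of abundant sets}\label{subsec:ramsey}

We turn to Proposition~\ref{prop:using}, starting with three properties of a single sticky pair.

\begin{lemma}\label{lem:sticky}
Let $(C,s)$ be a sticky pair.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{it:nonconstant} The map $s$ is not constant on any large subset of $C$.
\item\label{it:independent} There is a large $D\subseteq C$ such that $s(D)$ is independent.
\item\label{it:generic} There is a large $D\subseteq C$ such that $\Gamma(C,s,t)$ is large for every $t\in D$.
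\end{enumerate}
\end{lemma}

\begin{proof}
If $s$ has the constant value $v$ on a large set $D$, then the large set $D\setminus N[v]$ violates stickiness. This proves~\ref{it:nonconstant}.

For~\ref{it:independent}, choose $t$ with $\Gamma(C,s,t)$ large. By~\ref{G:nbhd}, $N(t)$ has an internal proper coloring with finitely many colors. Shrink $\Gamma(C,s,t)$ so that the color of $s(z)$ is constant.

For~\ref{it:generic}, fix an integer $m$. The set $B_m=\{t\in C\mid\chi(\Gamma(C,s,t))<m\}$ is internal. It is small, since otherwise stickiness gives $t\in B_m$ with $\Gamma(B_m,s,t)$ large. Hence $D=C\setminus B_m$ satisfies $\chi(D)\ge m$ and $\chi(\Gamma(C,s,t))\ge m$ for all $t\in D$. By overspill, some internal $D\subseteq C$ satisfies these inequalities for all $m$.
\end{proof}

A large set need not have finite subsets of high chromatic number: an ultraproduct of graphs of growing girth has no cycles. Abundant sets do have such subsets. We obtain them by a version of Zykov's construction~\cite{Zykov} that is arranged along a tree, as in~\cite{twincut}.

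\begin{lemma}\label{lem:finite}
For every integer $m\ge1$, every abundant set has a finite subset of chromatic number at least $m$.
\end{lemma}

\begin{proof}
The case $m=1$ is trivial. Assume the statement for $m$, let $X$ be abundant, and let $(C,s)$ be a sticky pair in $X$. We prove the following for $j=0,\ldots,m$.
\begin{quote}
For every large $D\subseteq C$, there is a finite $F\subseteq X$ such that, in every proper coloring $F\to[m]$, some vertex of $F\cap s(D)$ has neighbors in $F$ of all colors $1,\ldots,j$.
\end{quote}
For $j=0$, take $F=\{s(z)\}$ with $z\in D$. Let $j\ge1$. By Lemma~\ref{lem:sticky}\ref{it:generic} and the statement for $m$, there is a finite $Y\subseteq D$ with $\chi(Y)\ge m$ such that $D_t=\Gamma(D,s,t)$ is large for each $t\in Y$. Let $F_t$ be the set given for $D_t$ and $j-1$, and let $F=Y\cup\bigcup_{t\in Y}F_t$. In a proper coloring $F\to[m]$, some $t\in Y$ has color $j$. Some vertex of $F_t\cap s(D_t)$ has neighbors of colors $1,\ldots,j-1$, and it is also adjacent to $t$, as required.

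For $j=m$, the set $F$ can have no proper $m$-coloring, so $\chi(F)\ge m+1$.
\end{proof}

\begin{lemma}\label{lem:box}
Let $C$ be abundant, let $D$ be large, and let $R\subseteq C\times D$ be internal. There are large $C'\subseteq C$ and $D'\subseteq D$ such that $C'\times D'$ is contained in $R$ or disjoint from $R$.
\end{lemma}

\begin{proof}
Fix an integer $m\ge1$, and take a finite $Y\subseteq C$ with $\chi(Y)\ge2m$ from Lemma~\ref{lem:finite}. On some large $D'\subseteq D$, the map $z\mapsto\{y\in Y\mid(y,z)\in R\}$ has a constant value $Y'$. One of $Y'$ and $Y\setminus Y'$ has chromatic number at least $m$; call it $C'$. Then $C'\times D'$ is contained in $R$ or disjoint from $R$, and $\min\{\chi(C'),\chi(D')\}\ge m$. Overspill, with this minimum as the score, completes the proof.
\end{proof}

The next lemma lets us work with several sticky pairs independently.

\begin{lemma}[Separation]\label{lem:separation}
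Let $(C_i,s_i)$, $i\in[m]$, be sticky pairs in an abundant set, not necessarily distinct. There are large sets $D_i\subseteq C_i$ such that, for all distinct $i,j$,
\begin{itemize}
\item $D_i\perp D_j\cup s_j(D_j)$, and
\item $s_i(D_i)$ and $s_j(D_j)$ are complete or anticomplete.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $D_i=C_i$. Consider in turn all $i\ne j$, $f\in\{\mathrm{id},s_i\}$, and $g\in\{\mathrm{id},s_j\}$. By Lemma~\ref{lem:box}, we can shrink $D_i$ and $D_j$ so that each of the relations $f(z)=g(z')$ and $f(z)\sim g(z')$ holds everywhere or nowhere on $D_i\times D_j$. Equality cannot hold everywhere, since $f$ is not constant on a large set by Lemma~\ref{lem:sticky}\ref{it:nonconstant}. If $f=\mathrm{id}$, then adjacency cannot hold everywhere, by~\ref{G:nbhd}.
\end{proof}

\subsection{Growing trees}\label{subsec:trees}

An abundant set $X$ is \emph{fertile} if, for every sticky pair $(C,s)$ in $X$ and every finite rooted tree $F$, there is an induced subgraph isomorphic to $F$ with its root in $s(C)$ and all other vertices in $C$. Large subsets of fertile sets are fertile.

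\begin{lemma}\label{lem:fertile}
Every abundant set has a fertile subset.
\end{lemma}

\begin{proof}
Let $X_0$ be abundant. Say that a sticky pair $(C,s)$ \emph{branches} if there are a vertex $t\in C$, a large set $D\subseteq C$, and a sticky pair $(D',s')$ in $C$ such that
\[
 t\text{ is complete to }s(D)\cup s'(D')\qquad\text{and}\qquad s(D)\perp s'(D').
\]

\begin{claim}\label{clm:branch}
There is a large $X\subseteq X_0$ such that every sticky pair in $X$ branches.
\end{claim}

\begin{claimproof}
Suppose not. For $i=1,\ldots,\omega+1$, choose a sticky pair $(C_i,s_i)$ in $X_{i-1}$ that does not branch. By Lemma~\ref{lem:sticky}\ref{it:generic}, choose a large $X_i\subseteq C_i$ such that $\Gamma(C_i,s_i,t)$ is large for all $t\in X_i$.

Fix $t\in X_{\omega+1}$, and apply Lemma~\ref{lem:separation} to the pairs $(\Gamma(C_i,s_i,t),s_i)$, obtaining sets $D_i$. For $i<j$, both $t$ and the pair $(D_j,s_j)$ lie in $C_i$. Since $(C_i,s_i)$ does not branch, $s_i(D_i)$ and $s_j(D_j)$ are not anticomplete, so they are complete. One vertex from each $s_i(D_i)$ gives a clique of size $\omega+1$, contrary to~\ref{G:clique}.
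\end{claimproof}

We show that this set $X$ is fertile, by induction on $|V(F)|$. The case of one vertex is trivial. Otherwise, let $u$ be a child of the root of $F$. Let $F_0,\ldots,F_d$, where $d\ge0$, be the components of $F-u$, each rooted at its neighbor of $u$, with $F_0$ containing the root of $F$.

Let $(C,s)$ be a sticky pair in $X$, and let $t,D,D',s'$ witness that it branches. After shrinking, we may assume that $s'(D')$ is independent and that $D$ and $D'$ are disjoint from $N[t]$. Apply Lemma~\ref{lem:separation} to $(D,s)$ and $d$ instances of $(D',s')$. We obtain sticky pairs $(D_i,s_i)$ for $0\le i\le d$, where $s_0=s$ and $s_1=\dots=s_d=s'$. No two of the sets $s_i(D_i)$ are complete, because $s(D)\perp s'(D')$ and $s'(D')$ is independent. Hence the sets $D_i\cup s_i(D_i)$ are pairwise anticomplete.

By induction, embed each $F_i$ as an induced subgraph with its root in $s_i(D_i)$ and its other vertices in $D_i$. The vertex $t$ is adjacent to the $d+1$ roots and anticomplete to all other embedded vertices. Mapping $u$ to $t$ therefore embeds $F$ as an induced subgraph. Its root is in $s(C)$, and its other vertices are in $\{t\}\cup D\cup D'\cup s'(D')\subseteq C$.
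\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:using}\ref{it:allforests}]
A fertile subset of $X$ contains a sticky pair, and hence it contains every finite tree as an induced subgraph. Every forest is an induced subgraph of a tree.
\end{proof}

\subsection{Sticky pairs and displayed cuts}\label{subsec:cuts}

In this subsection and the next, we assume that $\cH$ contains a tree $H$. By Ramsey's theorem, fix an integer $q$ such that every $3$-coloring of the edges of $K_q$ has a monochromatic clique of size $\max\{\omega,k\}+1$.

We record three consequences of~\ref{G:width}. The first says that $s(z)$ is usually on the same side of a cut as $z$.

\begin{lemma}\label{lem:follow}
Let $(C,s)$ be a sticky pair in a fertile set, and let $(A,B)$ be a displayed cut. Then $\{z\in C\cap B\mid s(z)\in A\}$ is small.
\end{lemma}

\begin{proof}
Otherwise, shrink $C$ so that $C\subseteq B$ and $s(C)$ is an independent subset of $A$. Lemma~\ref{lem:separation}, applied to $k+1$ instances of $(C,s)$, gives large $D_i\subseteq C$ such that the sets $D_i\cup s(D_i)$ are pairwise anticomplete. By fertility, each contains a copy of $H$ with one vertex in $A$ and all others in $B$. As $|V(H)|\ge2$, these copies contradict~\ref{G:width}.
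\end{proof}

Vertices $(u_i)_{i\in I}$ are \emph{matched} to sticky pairs $(C_i,s_i)_{i\in I}$ if, for all $i,j\in I$ and $z\in C_j$,
\[
 u_i\sim s_j(z)\quad\Longleftrightarrow\quad i=j.
\]
The vertices $u_i$ are then distinct.

\begin{lemma}\label{lem:crossing}
Let $(A,B)$ be a displayed cut, and let $(C_i,s_i)$, $i\in[q]$, be sticky pairs in a fertile set with $s_i(C_i)\subseteq B$. Then no vertices $u_1,\ldots,u_q\in A$ are matched to these pairs.
\end{lemma}

\begin{proof}
Suppose that such vertices exist. Delete $N[\{u_1,\ldots,u_q\}]$ from each $C_i$, and apply Lemma~\ref{lem:separation} to obtain sets $D_i$. Color a pair $ij$ red if $u_i\sim u_j$, blue if it is not red and $s_i(D_i)$ is complete to $s_j(D_j)$, and green otherwise. By~\ref{G:clique} and the choice of $q$, there is a set $I$ of $k+1$ indices with all pairs green. The sets $\{u_i\}\cup s_i(D_i)\cup D_i$, $i\in I$, are pairwise anticomplete.

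Let $\ell$ be a leaf of $H$, and root $H-\ell$ at the neighbor of $\ell$. For $i\in I$, embed $H-\ell$ as an induced subgraph with its root in $s_i(D_i)$ and its other vertices in $D_i$. The only neighbor of $u_i$ in it is the root. Adding $u_i$ thus gives a copy of $H$ that crosses $(A,B)$, and these $k+1$ copies contradict~\ref{G:width}.
\end{proof}

If the pairs have a common domain, then no cut needs to be specified.

\begin{lemma}\label{lem:common}
Let $(C,s_i)$, $i\in[3q]$, be sticky pairs in a fertile set. Then no vertices $u_1,\ldots,u_{3q}$ are matched to these pairs.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:basic}\ref{it:balanced}, some displayed cut $(A,B)$ has at least $q$ of the vertices $u_i$ on each side. We may assume that $C\cap B$ is large. By Lemma~\ref{lem:follow}, there is a large $D\subseteq C\cap B$ with $s_i(D)\subseteq B$ for all $i$. Now $q$ indices $i$ with $u_i\in A$ contradict Lemma~\ref{lem:crossing}.
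\end{proof}

\subsection{Nested fans}\label{subsec:fans}

It remains to violate Lemma~\ref{lem:crossing}. We construct sticky pairs to which two families of vertices are matched, one on each side of a displayed cut. Wherever the images of the pairs lie, one of the two families gives a contradiction.

An \emph{$r$-fan} is a triple $(K,C,s)$, where $(C,s)$ is a sticky pair and $K$ is a clique of size $r$ that is complete to $s(C)$. It lies \emph{in} $X$ if $K\cup C\cup s(C)\subseteq X$. The nested fans below are modelled on the multicovers of Chudnovsky, Scott, and Seymour~\cite{CSSholes,CSSchandeliers}, from whom we also take the idea of making the cliques as big as possible. Lemma~\ref{lem:common} plays the role of the exclusion of independent multicovers in~\cite{CSSchandeliers,ABD}.

\begin{proof}[Proof of Proposition~\ref{prop:using}\ref{it:notree}]
Suppose that $\cH$ contains a tree. By Lemma~\ref{lem:fertile}, we may assume that $X$ is fertile. Every large subset of $X$ contains a sticky pair $(C,s)$, and hence a $1$-fan $(\{t\},\Gamma(C,s,t),s)$. By~\ref{G:clique}, there is no $r$-fan with $r\ge\omega$. Let $r\ge1$ be maximum such that every large subset of $X$ contains an $r$-fan, and shrink $X$ so that it contains no $(r+1)$-fan. Then
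\begin{equation}\label{eq:maximal}
\begin{gathered}
 \text{if $(K,C,s)$ is an $r$-fan in $X$ and $v\in X$ is complete to $K$,}\\
 \text{then $\Gamma(C,s,v)$ is small,}
\end{gathered}
\end{equation}
since otherwise $(K\cup\{v\},\Gamma(C,s,v),s)$ is an $(r+1)$-fan.

By Ramsey's theorem, choose $M'\ge12q$ such that every $r$-coloring of the triples of $[M']$ has a homogeneous set of size $12q$. Choose $M$ such that every $2^{r+1}$-coloring of the pairs of $[M]$ has a homogeneous set of size $M'$.

\medskip\noindent\emph{Constructing the fans.}
Let $Y_0=X$. For $j=1,\ldots,M$, choose an $r$-fan $(K_j,C_j,s_j)$ in $Y_{j-1}$ and a large set $Y_j\subseteq C_j$ with the following properties.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:anti} $Y_j\perp K_j$.
\item\label{F:generic} $\Gamma(C_j,s_j,t)$ is large for every $t\in Y_j$.
\item\label{F:link} For each $i<j$, the pair $(i,j)$ is of one of two kinds:
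\begin{itemize}
\item \emph{linked}: some $u_{i,j}\in s_i(C_i)$ is complete to $s_j(Y_j)$ and anticomplete to $Y_j$; or
\item \emph{unlinked}: $\Gamma(Y_j,s_j,u)$ is small for every $u\in s_i(C_i)$.
\end{itemize}
\end{enumerate}
Each of these conditions survives shrinking $Y_j$, so we can arrange them one at a time. We get~\ref{F:anti} from~\ref{G:nbhd}, and~\ref{F:generic} from Lemma~\ref{lem:sticky}\ref{it:generic}. For~\ref{F:link}, consider each $i<j$ in turn. If $\Gamma(Y_j,s_j,u)$ is large for some $u\in s_i(C_i)$, replace $Y_j$ by $\Gamma(Y_j,s_j,u)\setminus N[u]$, which makes $(i,j)$ linked. Otherwise $(i,j)$ is unlinked.

By the construction and~\ref{F:anti},
\begin{equation}\label{eq:nested}
 K_j\cup C_j\cup s_j(C_j)\subseteq Y_i\quad\text{and}\quad Y_i\perp K_i\qquad\text{whenever }i<j.
\end{equation}
Write $K_j=\{a_j^1,\ldots,a_j^r\}$, and let $K^*=\bigcup_jK_j$, a finite set. Choose a large $Y\subseteq Y_M$ such that, for each $i$, the set $N(s_i(z))\cap K^*$ is the same for all $z\in Y$.

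Let $i<j$ and $z\in Y$. Since $s_j(z)\in Y_i$, the set $\Gamma(C_i,s_i,s_j(z))$ is large by~\ref{F:generic}. Partition its elements $w$ according to $N(s_i(w))\cap K^*$, and let $P_{i,j}(z)$ be a part of maximum chromatic number. We make this choice in each $G_n$, so it depends internally on $z$. There are finitely many parts, so $P_{i,j}(z)$ is large. Shrink $Y$ so that, for all $i<j$, the subset $L_{i,j}$ of $K^*$ that defines this part does not depend on $z$. Thus
\begin{equation}\label{eq:P}
 s_i(w)\sim s_j(z)\quad\text{and}\quad N(s_i(w))\cap K^*=L_{i,j}
 \qquad\text{for all }z\in Y,\ w\in P_{i,j}(z).
\end{equation}

All these properties are inherited by subsequences of the fans. Color a pair $i<j$ by its kind in~\ref{F:link} and by the set of $e\in[r]$ for which $a_j^e$ is complete to $s_i(Y)$. Keep $M'$ fans on which this coloring is constant, and renumber them in order.

\begin{claim}\label{clm:complete}
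If $i<j$, then $K_j$ is complete to $s_i(Y)$.
\end{claim}

\begin{claimproof}
Otherwise there is $e\in[r]$ such that $a_j^e$ has no neighbor in $s_i(Y)$ whenever $i<j$. The same holds for $i>j$ by~\eqref{eq:nested}, while $a_j^e$ is complete to $s_j(Y)$. So the vertices $a_j^e$ are matched to the pairs $(Y,s_j)$, contrary to Lemma~\ref{lem:common}.
\end{claimproof}

\begin{claim}\label{clm:unlinked}
Every pair $i<j$ is unlinked.
\end{claim}

\begin{claimproof}
Otherwise all pairs are linked. Let $J$ be the set of the $3q$ odd numbers in $[6q]$. For $i\in J$, let $u_i=u_{i,i+1}$. This vertex is complete to $s_{i+1}(Y)$, and it is complete to $K_i$ because it lies in $s_i(C_i)$.

Let $j\in J\setminus\{i\}$. If $j>i$, then $s_{j+1}(Y)\subseteq Y_{i+1}$, so $u_i$ has no neighbor in $s_{j+1}(Y)$. If $j<i$, then $j+1<i$, and $(K_i,Y,s_{j+1})$ is an $r$-fan by Claim~\ref{clm:complete}. In this case $\Gamma(Y,s_{j+1},u_i)$ is small by~\eqref{eq:maximal}. Deleting these finitely many small sets from $Y$ leaves a large set $Y'$. The vertices $(u_i)_{i\in J}$ are matched to the pairs $(Y',s_{i+1})_{i\in J}$, contrary to Lemma~\ref{lem:common}.
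\end{claimproof}

\begin{claim}\label{clm:miss}
If $i<j<l$, then $K_l\not\subseteq L_{i,j}$.
\end{claim}

\begin{claimproof}
Suppose otherwise, and take $z\in Y$. By~\eqref{eq:P}, the triple $(K_l,P_{i,j}(z),s_i)$ is an $r$-fan, and $s_j(z)$ is complete to $s_i(P_{i,j}(z))$. By Claim~\ref{clm:complete}, $s_j(z)$ is also complete to $K_l$. This contradicts~\eqref{eq:maximal}.
\end{claimproof}

Color each triple $i<j<l$ by an index $e\in[r]$ with $a_l^e\notin L_{i,j}$. Keep $12q$ fans on which this color is a constant $e$, renumber them in order, and write $a_l=a_l^e$. Then
\begin{equation}\label{eq:apex}
 a_l\notin L_{i,j}\qquad\text{whenever }i<j<l.
\end{equation}

\medskip\noindent\emph{Choosing the cut.}
The $6q$ vertices $a_i$ with odd $i$ are distinct by~\eqref{eq:nested}. Take a displayed cut $(A,B)$ with at least $2q$ of them on each side, and name its sides so that $Y\cap B$ is large. Let $I$ be a set of $2q$ odd indices $i$ with $a_i\in A$. By Lemma~\ref{lem:follow}, there is a large $Z\subseteq Y\cap B$ with $s_j(Z)\subseteq B$ for all $j$.

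We process the indices $i\in I$ in increasing order, shrinking $Z$ along the way. At index $i$, pick any $z_i$ in the current set $Z$, and let
\[
 v_i=s_{i+1}(z_i)\in B,\qquad P_i=P_{i,i+1}(z_i).
\]
Then perform three steps, each of which keeps $P_i$ and $Z$ large.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{step:earlier} For each $j\in I$ with $j<i$, the vertex $v_j$ is complete to $K_i$ by Claim~\ref{clm:complete}, as $j+1<i$. Hence $\Gamma(C_i,s_i,v_j)$ is small by~\eqref{eq:maximal}. Delete it from $P_i$.
\item\label{step:later} For each $j\in I$ with $j>i$, apply Lemma~\ref{lem:separation} to $(P_i,s_i)$ and $(Z,s_{j+1})$, and shrink $P_i$ and $Z$ accordingly. The sets $s_i(P_i)$ and $s_{j+1}(Z)$ cannot be complete, since $(i,j+1)$ is unlinked by Claim~\ref{clm:unlinked}. So they are anticomplete.
\item\label{step:side} Shrink $P_i$ so that $s_i(P_i)$ is contained in one side of $(A,B)$.
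\end{enumerate}

The vertices $(v_i)_{i\in I}$ are matched to the sticky pairs $(P_i,s_i)_{i\in I}$. Indeed, $v_i$ is complete to $s_i(P_i)$ by~\eqref{eq:P}. For $j<i$, the vertex $v_j$ has no neighbor in $s_i(P_i)$ by step~\ref{step:earlier}. For $j>i$ this holds by step~\ref{step:later}, because $z_j$ is picked after that step.

The vertices $(a_i)_{i\in I}$ are matched to the same pairs. Indeed, $a_i\in K_i$ is complete to $s_i(P_i)$. For $j<i$, the vertex $a_j$ has no neighbor in $s_i(P_i)$ by~\eqref{eq:nested}. For $j>i$ this holds by~\eqref{eq:P} and~\eqref{eq:apex}, because $i<i+1<j$.

By step~\ref{step:side}, at least $q$ of the $2q$ sets $s_i(P_i)$ lie on the same side of the cut. If that side is $B$, then the corresponding vertices $a_i\in A$ contradict Lemma~\ref{lem:crossing}. If it is $A$, then the corresponding vertices $v_i\in B$ contradict the same lemma with the sides interchanged.
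\end{proof}

Both propositions are now proved, and with them Theorems~\ref{thm:main} and~\ref{thm:relative}.

\section{Tree decompositions and subdivisions}\label{sec:consequences}

We finish with the two remaining corollaries. In the first, disconnected forests need a separate argument, since Lemma~\ref{lem:basic}\ref{it:compare} does not apply to them.

\begin{proof}[Proof of Corollary~\ref{cor:local}]
The class contains all $F$-free graphs, which gives one implication. For the other, let $F$ be $\chi$-bounding. If $F$ is a tree with at least two vertices, apply Theorem~\ref{thm:main} and Lemma~\ref{lem:basic}\ref{it:compare}. The case $F=P_1$ follows from the case $F=P_2$, since $\treepi_{P_2}\le\treepi_{P_1}$.

Let $F$ be disconnected, and let $F_1$ be one of its components. Every $F_1$-free graph is $F$-free, so $F_1$ is $\chi$-bounding. We bound $\chi(G)$ for graphs with $\treepi_F(G)\le k$ by induction on $\omega(G)$. By Lemma~\ref{lem:basic}\ref{it:hereditary}, we may assume that all closed neighborhoods in $G$ are $\tau$-colorable, where $\tau$ depends only on $F$, $k$, and $\omega(G)$.

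Let $\mathcal Q$ be a largest family of at most $k+1$ pairwise anticomplete copies of $F$. Obtain $G'$ from $G$ by deleting the closed neighborhoods of their vertices. Then
\[
 \chi(G)\le\chi(G')+(k+1)|V(F)|\tau.
\]
If $|\mathcal Q|\le k$, then $G'$ is $F$-free and we are done. Otherwise, take a tree decomposition of $G$ witnessing $\treepi_F(G)\le k$. No bag meets $k+1$ pairwise anticomplete copies of $F_1$ in $G'$: we could extend them to pairwise anticomplete copies of $F$, taking the other components from distinct members of $\mathcal Q$. Hence $\treepi_{F_1}(G')\le k$, and the connected case bounds $\chi(G')$.
\end{proof}

For the second, we use the finite form of Scott's theorem.

\begin{theorem}[Scott~\cite{Scott}]\label{thm:scott}
For every tree, some finite family of its subdivisions is $\chi$-bounding.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:subdivisions}]
Let $\cH\subseteq\mathcal S$ be the finite family from Theorem~\ref{thm:scott}. Then $\branchpi_\cH\le\branchpi_{\mathcal S}$, and Theorem~\ref{thm:main} applies.
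\end{proof}

\end{document}
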